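\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Alternating knots whose double covers bound rational balls]
{On alternating knots whose double branched covers bound rational balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lisca, a two-bridge knot is slice as soon as its double branched cover bounds a
rational homology ball. We show that for alternating knots the same hypothesis implies neither
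algebraic sliceness, nor finite concordance order, nor any bound on the four-genus. It forces the
classical signature to vanish, but it leaves the Levine--Tristram signature unbounded at every point
of the unit circle other than $\pm1$. The rational balls have no $3$-handles, and are obtained by
folding a Tait graph onto itself in $3$-space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

If a knot $K\subset S^3$ is slice, then its double branched cover $\Sigma(K)$ bounds a rational
homology ball. When $K$ is alternating, $\Sigma(K)$ bounds definite $4$-manifolds of both signs, and
Donaldson's theorem and the Heegaard Floer correction terms turn this observation into a very
effective obstruction. Lisca proved that for two-bridge knots, and for their connected sums, nothing
is lost in passing to the cover: if $\Sigma(K)$ bounds a rational homology ball then $K$ is ribbon
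\cite{Li1,Li2}. Greene and Owens proved the analogous statement for alternating links of normalized
determinant one \cite[Theorem~3]{GO}. They also conjectured that a lattice condition coming from
\cite{GJ}, called cubiquity, characterizes the alternating links whose covers bound
\cite[Conjecture~2]{GO}.

Lisca's theorem does not extend verbatim to all alternating knots. Some Turk's head knots, and a few
other closures of alternating $3$-braids, are not slice although their double covers bound
\cite{Sa,AMMMPS,Br}. The same is true of the sum of $8_{17}$ with the inverse of its reverse
\cite{KL}. These exceptions are subtle, and Casson--Gordon type invariants were needed to detect them.
Indeed, every exception known to us is algebraically slice: it is either strongly positive amphichiral
\cite{Lo} or comes from a mutation. For closures of alternating $3$-braids, a knot whose cover bounds
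is always ribbon or amphichiral \cite{Li3,Si,Br}. This leaves room for a weak form of Lisca's theorem.

\begin{ques}\label{q:main}
Let $K$ be an alternating knot such that $\Sigma(K)$ bounds a rational homology ball. Must $K$ be
algebraically slice, or at least of finite order in the algebraic concordance group? Which of its
Levine--Tristram signatures must vanish?
\end{ques}

For a unit complex number $\omega$, the Levine--Tristram signature $\sigma_\omega(K)$ is the signature
of $(1-\omega)V+(1-\bar\omega)V^T$, where $V$ is a Seifert matrix for $K$. Without the word
``alternating'' the question is easy, since the double cover of the torus knot $T(3,13)$ bounds a
contractible manifold \cite{AK}. Alternating knots, however, are unusually well controlled by their
covers. Manolescu and Owens \cite{MO} showed that $\sigma_{-1}(K)$ is a fixed multiple of the
correction term of the spin structure on $\Sigma(K)$, so $\sigma_{-1}(K)=0$ in the situation of
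Question~\ref{q:main}. By a theorem of Greene \cite{Gr}, the correction terms of $\Sigma(K)$, and hence
its \emph{integral} homology cobordism class, determine an alternating knot $K$ up to mutation.

Our main result answers Question~\ref{q:main} completely. Apart from $\sigma_1$, which is zero for all
knots, the classical signature is the only one that has to vanish.

\begin{thm}\label{t:main}
Let $\omega\neq\pm1$ be a unit complex number and let $N$ be an integer. There is a prime alternating
knot $K$ such that
\begin{itemize}
\item[$(1)$] $\Sigma(K)$ bounds a smooth $\Z/2$-homology ball built from handles of index at most two;
\item[$(2)$] $|\sigma_\omega(K)|\geq N$.
\end{itemize}
\end{thm}

\begin{cor}\label{c:main}
There are prime alternating knots $K_1,K_2,\dots$ that satisfy Theorem~\ref{t:main}$(1)$ and are
linearly independent in the algebraic concordance group. The topological four-genus of $K_j$ is at
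least $j$, and no $K_j$ is slice in a rational homology ball.
\end{cor}

Thus, on the subgroup of the concordance group generated by alternating knots, the kernel of
$K\mapsto\Sigma(K)$ has infinite rank already at the level of Seifert forms. On the subgroup generated
by two-bridge knots this kernel is trivial \cite{Li2}.

\begin{rem}
We are not aware of an earlier formulation of Question~\ref{q:main} in print. We also stress that we do
not settle the conjecture of Greene and Owens. Our knots satisfy it. What they show is that a proof
cannot proceed by finding a slice disc for the knot, even in a rational homology ball.
\end{rem}

The proof has two parts. We first describe $\Sigma(K)$ by surgery on the double of the exterior of a
Tait graph. This description makes sense for any graph in $S^3$, so it allows moves that leave the
projection sphere and ignore the covering involution. We use it to fold a Tait graph until its edges
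cancel in pairs, and this produces the rational ball. Folding respects the Goeritz form, but not the
skew-symmetric part of the Seifert form. In the second part we measure the discrepancy on graphs that
have a rotational symmetry up to one local defect. The signature is then a Riemann sum of signatures of
$4\times4$ matrices, and we arrange for the corresponding integral to be positive.

The paper is organized as follows. Section~\ref{s:balls} contains the construction of the rational
balls, and deduces Corollary~\ref{c:main} from Theorem~\ref{t:main}. In Section~\ref{s:pre} we recall
how to read signatures from a plane graph. The knots are defined in Section~\ref{s:family}, and their
signatures are estimated in Section~\ref{s:sig}, which ends with the proof of Theorem~\ref{t:main}.

\section{Alternating links whose double covers bound}\label{s:balls}

\subsection{Weighted graphs in the $3$-sphere}

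A \textbf{weighted graph} is a finite graph $G\subset S^3$ with an integer $w(e)$ attached to each edge
$e$. We regard the vertices as disjoint $3$-balls and write $P$ for the complement of their interiors,
so that the edges are properly embedded arcs in $P$. If there are $n$ vertices, the double $DP$ is
$\#^{n-1}S^1\times S^2$. Each edge $e$ doubles to a knot $De\subset DP$. A band along $e$ doubles to an
annulus, and the resulting framing of $De$ does not depend on the band, because a twist in one half is
undone by its mirror image in the other. Let
\[
Y(G)
\]
be the result of $1/w(e)$ surgery on every $De$, with respect to these framings. It depends only on $P$
and the weighted arcs in it.

Suppose that $G$ lies on a $2$-sphere $S\subset S^3$. Take a disc in $S$ around each vertex, and along
each edge $e$ join the corresponding discs by $|w(e)|$ parallel half-twisted bands, with handedness
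given by the sign of $w(e)$. The boundary of this surface is a link diagram $L(G)$ with signed Tait
graph $G$. If the edges of nonzero weight form a connected spanning subgraph, then $\det L(G)$ is the
absolute value of the determinant of the Goeritz form
\[
Q_G(f,f)=\sum_{e=uv}w(e)\,\bigl(f(u)-f(v)\bigr)^2
\]
on the integer functions on the vertices that vanish at one chosen vertex \cite{GL}. The link is a knot
exactly when this determinant is odd.

The next lemma is a version of standard facts. Part $(3)$ is the Montesinos trick \cite{Mo}, and is
closely related to the description of double covers by chainmail links \cite{Ag}. Parts $(1)$ and $(2)$
together are the counterpart, in the cover, of the ribbon move that cancels two opposite columns of a
pretzel knot; see \cite[Proposition~2.1]{Le}.

\begin{lem}\label{l:moves}
Let $G$ be a weighted graph.
\begin{itemize}
\item[$(1)$] Let $a\subset P$ be an arc that joins two different vertices and misses the edges. Let
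$G/a$ be obtained by replacing these two vertices with a regular neighbourhood of their union with $a$.
Then $Y(G/a)$ is obtained from $Y(G)$ by integral surgery on a knot.
\item[$(2)$] Suppose that some edges of $G$ are parallel arcs in a rectangle in $P$ which has two
opposite sides on $\partial P$ and meets no other edge. If their weights add up to zero, then deleting
them does not change $Y(G)$.
\item[$(3)$] If $G$ lies on a $2$-sphere, then $Y(G)$ is the double branched cover of $L(G)$, up to
orientation.
\end{itemize}
\end{lem}

\begin{proof}
$(1)$ The double of $P\setminus\nu(a)$ is obtained from $DP\setminus\nu(Da)$ by identifying the two
halves of the boundary torus by reflection. This is the same as Dehn filling along the framing curve of
$Da$. The surgeries along the edges take place elsewhere.

$(2)$ The rectangle doubles to an annulus. It contains the doubled edges as parallel curves and induces
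their framings. Surgeries with coefficients $1/w_1,\dots,1/w_r$ on such curves amount to a single
$1/(w_1+\dots+w_r)$ surgery on the core, which is trivial when the sum is zero.

$(3)$ We may assume that the sphere $S$ is the fixed set of a reflection preserving $P$. Compose this
reflection with the exchange of the two halves of $DP$. The quotient of $DP$ by the resulting
involution is $P$ with each boundary sphere folded onto a disc, that is, $S^3$. The branch set is the
unlink $S\cap\partial P$. Each $De$ is strongly invertible and projects to the arc $e$. Its meridian
corresponds to leaving the branch set unchanged, and its framing curve to attaching a flat band along
$e$. Hence $1/w(e)$ surgery corresponds to inserting $|w(e)|$ crossings along $e$ as in the definition
of $L(G)$, with one sign convention for all edges.
\end{proof}

\subsection{Folding}\label{s:fold}

Let $A\subset S^2$ be an annulus, with complementary discs $D_x$ and $D_y$. Let $h\colon A\to[0,1]$ be
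the projection of a product structure, with $h=0$ on $\partial D_x$ and $h=1$ on $\partial D_y$. Fix
$k\geq3$, and let $\Gamma\subset A$ be a connected graph without loops, with positive weights $w$, such
that:
\begin{itemize}
\item $\Gamma$ meets $\partial D_x$ exactly in vertices $x_j$, and $\partial D_y$ exactly in vertices
$y_j$, where $j\in\Z/k$;
\item $\Gamma$ has edges $b_j=x_jy_j$ and $c_j=x_jy_{j+1}$, on each of which $h$ is monotone. They form
a cycle, the \textbf{zigzag}, which goes once around $A$ and cuts it into $2k$ triangles.
\end{itemize}
The triangles may contain any further vertices and edges. Put $\epsilon(b_j)=-1$, $\epsilon(c_j)=1$, and
$\epsilon(e)=0$ for all other edges.

We define a weighted graph $G\subset S^2\times[0,1]\subset S^3$ with three parts.
\begin{itemize}
\item The \textbf{lower layer} is $\Gamma\times\{0\}$, with weights $w$. Its vertices keep their names.
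\item The \textbf{upper layer} is $\Gamma\times\{1\}$, with weights $-(w+\epsilon)\leq0$. The copy of a
vertex $v$ is called $v'$.
\item The \textbf{collar} is the graph of $h$ over the zigzag, with weights $\epsilon$. It consists of
edges $x_jy'_j$ of weight $-1$ and edges $x_jy'_{j+1}$ of weight $1$.
\end{itemize}
The graph $G$ lies on the embedded $2$-sphere
\[
S=\bigl((A\cup D_y)\times\{0\}\bigr)\ \cup\ \{(p,h(p)):p\in A\}\ \cup\ \bigl((A\cup D_x)\times\{1\}\bigr),
\]
whose cross-section is shaped like the letter Z. The three copies of $b_0$ form a path
$y_0,x_0,y'_0,x'_0$. When $b_0$ is the only edge of $\Gamma$ between $x_0$ and $y_0$, we let $G_0$ be
the graph on $S$ obtained by contracting this path to a vertex.

On the integer functions on the vertices of $\Gamma$ that vanish at $x_0$ and $y_0$, let $Q$ be the
restriction of $Q_\Gamma$, and let
\[
B(f,g)=\sum_j f(x_j)\bigl(g(y_j)-g(y_{j+1})\bigr).
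\]

\begin{prop}\label{p:fold}
With the above notation:
\begin{itemize}
\item[$(1)$] the link $L(G_0)$ is alternating;
\item[$(2)$] $\det L(G_0)=\det(Q+B)^2$;
\item[$(3)$] if $\det L(G_0)$ is nonzero, then the double branched cover of $L(G_0)$ bounds a smooth
rational homology ball built from handles of index at most two. If $\det L(G_0)$ is odd, this is a
$\Z/2$-homology ball.
\end{itemize}
\end{prop}

\begin{proof}
$(1)$ Let $G_1$ be obtained from $G$ by contracting only the lower and upper copies of $b_0$. At each
vertex of the collar, the two collar edges enclose a corner of $S$ that contains no other edge. These
corners lie alternately on the two sides of the collar. Therefore the diagram $L(G_1)$ has a component
$C$ which passes through these corners and through the $2k$ crossings of the collar, and through no
other crossing. It projects to a simple closed curve that separates the crossings of the lower layer
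from those of the upper layer. Along a strand of a diagram, over- and undercrossings alternate exactly
when consecutive crossings have the same Tait sign. The signs on the collar alternate, so $C$ lies
entirely above, or entirely below, the rest of the diagram.

Let $D$ be the diagram that remains when $C$ is erased. Keep the checkerboard shading on the lower side
of $C$ and reverse it on the upper side. This gives a checkerboard shading of $D$, for which all
crossings have positive Tait sign. Hence $D$ is alternating. Finally, $L(G_0)$ is obtained from
$L(G_1)=D\cup C$ by smoothing one crossing between $C$ and $D$. What is left of $C$ is then a single
overpass or underpass, which can be pulled back to the smoothed crossing. So $L(G_0)$ is isotopic to the
link represented by $D$.

$(2)$ A function on the vertices of $G_0$ that vanishes at the contracted vertex is a pair $(f,g)$ of
functions on the vertices of $\Gamma$ that vanish at $x_0$ and $y_0$. The collar contributes
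\[
\sum_j\Bigl(\bigl(f(x_j)-g(y_{j+1})\bigr)^2-\bigl(f(x_j)-g(y_j)\bigr)^2\Bigr)=2B(f,g)
\]
to the Goeritz form. By the same identity, the upper layer contributes $-Q(g,g)-2B(g,g)$. Adding the
second block row and column to the first gives a congruence
\[
\begin{pmatrix}Q&B\\B^T&-Q-B-B^T\end{pmatrix}\sim
\begin{pmatrix}0&-Q-B^T\\-Q-B&-Q-B-B^T\end{pmatrix},
\]
and the formula follows.

$(3)$ By Lemma~\ref{l:moves}$(3)$, the cover is $Y(G_0)$. The contracted vertex of $G_0$ is a regular
neighbourhood of the path $y_0,x_0,y'_0,x'_0$. This path consists of the bottom, a diagonal and the top
of the rectangle $b_0\times[0,1]$. The rectangle collapses onto the path, and meets the other edges of
$G$ only at its corners. We may therefore take the contracted vertex to be a regular neighbourhood of
the whole rectangle.

Let $n$ be the number of vertices of $\Gamma$. For each of the $n-2$ vertices $v\neq x_0,y_0$, the
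interior of the vertical arc $v\times[0,1]$ misses $G$. Apply Lemma~\ref{l:moves}$(1)$ to all these
arcs. The resulting graph has $n-1$ vertices. For every edge $e\neq b_0$ of $\Gamma$, the two or three
edges lying over $e$ are now parallel in the rectangle $e\times[0,1]$, and their total weight is
\[
w(e)+\epsilon(e)-\bigl(w(e)+\epsilon(e)\bigr)=0 .
\]
By Lemma~\ref{l:moves}$(2)$ all the edges can be deleted. Thus $n-2$ integral surgeries turn $Y(G_0)$
into $\#^{n-2}S^1\times S^2$. Read backwards, this says that $Y(G_0)$ bounds a manifold $W$ with one
$0$-handle, $n-2$ $1$-handles and $n-2$ $2$-handles.

As $W$ has no $3$-handles, $H_1(Y(G_0))\to H_1(W)$ is onto. So $H_1(W)$ is finite, and its order divides
$\det L(G_0)$. The boundary map from $2$-handles to $1$-handles is a square matrix with finite cokernel.
It is therefore injective, and $H_2(W)=0$.
\end{proof}

\begin{rem}
The vertical arcs do not lie on $S$. The surgery curves that they define need not be invariant under the
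covering involution, so the proof does not provide a slice surface for $L(G_0)$.
\end{rem}

We close this section by deducing the corollary from Theorem~\ref{t:main}.

\begin{proof}[Proof of Corollary~\ref{c:main}]
A root of unity $\omega$ of prime power order is not a zero of the Alexander polynomial of any knot. For
such $\omega$, the signature $\sigma_\omega$ is a homomorphism on the algebraic concordance group
\cite{Lev,Tr}, and $|\sigma_\omega|$ is at most twice the topological four-genus \cite{Po}.

Suppose that $K_1,\dots,K_{j-1}$ have been chosen. The signature function of a knot vanishes near $1$,
so there is $\omega_j\neq\pm1$ of prime power order with $\sigma_{\omega_j}(K_i)=0$ for all $i<j$. Use
Theorem~\ref{t:main} to choose $K_j$ with $|\sigma_{\omega_j}(K_j)|\geq2j$. This gives the genus bound.
A nontrivial linear combination of the $K_i$ whose largest index is $j$ has $\sigma_{\omega_j}\neq0$,
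which gives the independence. Lastly, the signature function of a knot that is slice in a rational
homology ball vanishes away from the zeros of its Alexander polynomial \cite{CK}.
\end{proof}

\section{Preliminaries on signatures}\label{s:pre}

From now on $\omega=e^{i\theta}$ is fixed. Since $\sigma_{\bar\omega}=\sigma_\omega$, we may assume that
$0<\theta<\pi$. We put
\[
t=\tan(\theta/2)>0 .
\]

\subsection{Eulerian plane graphs}

Let $G$ be a weighted graph on a $2$-sphere. Replace each edge $e$ by a bundle of $|w(e)|$ parallel
edges, and suppose that the resulting graph is connected and that its faces are coloured black and
white, with opposite colours on the two sides of each edge. Direct every edge so that the black face is
on its left. For an edge $e$ of $G$, written from $u$ to $v$, the \textbf{flow} $\phi(e)$ is the number
of edges in its bundle directed from $u$ to $v$, minus the number directed from $v$ to $u$. It is $0$ if
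$w(e)$ is even and $\pm1$ if $w(e)$ is odd. On complex functions on the vertices, consider the hermitian
form
\begin{equation}\label{e:H}
H_G(f)=\sum_{e=uv}\Bigl(t\,w(e)\,|f(u)-f(v)|^2+2\phi(e)\Im\bigl(\overline{f(u)}f(v)\bigr)\Bigr).
\end{equation}

\begin{lem}\label{l:H}
If $L(G)$ is a knot, then $|\sigma_\omega(L(G))|=|\sign H_G|$.
\end{lem}

\begin{proof}
Let $F$ be the checkerboard surface of $L(G)$ made of the faces, joined by a half-twisted band at each
crossing. The colouring orients $F$, so it is a Seifert surface. The curves $\gamma_v\subset F$ that run
around the vertices generate $H_1(F)$, subject to the single relation $\sum_v\gamma_v=0$. Let $V$ be the
Seifert pairing on these curves. Then $V+V^T=\pm Q_G$ by \cite{GL}, and $V-V^T$ is the intersection
form of $F$, up to sign.

The curves $\gamma_u$ and $\gamma_v$ meet once in each band between $u$ and $v$. The sign of this
intersection depends only on which side of the edge carries the black face, and not on the handedness of
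the band. So, up to an overall sign, the $(u,v)$ entry of $V-V^T$ is the total flow from $u$ to $v$. Now
\[
(1-\omega)V+(1-\bar\omega)V^T=\sin\theta\,\bigl(t(V+V^T)-i(V-V^T)\bigr).
\]
Up to sign and complex conjugation, this is a positive multiple of $H_G$. The constant functions lie in
the radical of $H_G$, so passing to $H_1(F;\C)$ does not change the signature.
\end{proof}

\subsection{Chains}

For $\rho\in\R$ write
\[
F_\rho(z,z')=\rho\,|z-z'|^2+2\Im(\bar zz').
\]
An edge of weight $w$ and flow $1$ contributes $F_{tw}$ to \eqref{e:H}. We now show that a path of such
edges behaves like a single edge with an almost arbitrary real weight.

Let $n$ and $\ell$ be odd positive integers, define $\eta\in(0,\pi/2)$ by $\cot\eta=nt$, and assume that
$\ell\eta<\pi$. A \textbf{chain} of type $(n,\ell)$ is a path of $\ell$ edges, each of weight $n$. Its
\textbf{value} is $\rho=\cot(\ell\eta)$.

\begin{lem}\label{l:chain}
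The values of chains are dense in $\R$. For a chain of value $\rho$, the form
$\sum_{j=0}^{\ell-1}F_{nt}(z_j,z_{j+1})$ is positive definite in the interior variables
$z_1,\dots,z_{\ell-1}$, and eliminating these variables leaves $F_\rho(z_0,z_\ell)$. If $n$ is replaced
by $-n$, the form is negative definite in the interior variables, and eliminating them leaves
$F_{-\rho}(z_0,z_\ell)$.
\end{lem}

\begin{proof}
As $n\to\infty$ we have $\eta\to0$, so the odd multiples of $\eta$ come arbitrarily close to any point of
$(0,\pi)$. This proves density. Next, put $g_j=e^{ij\eta}z_j$. Then
\[
F_{\cot\eta}(z_j,z_{j+1})
=\frac{\cos\eta\,(|g_j|^2+|g_{j+1}|^2)-2\Re(\bar g_jg_{j+1})}{\sin\eta}.
\]
The interior part of the sum has eigenvalues $2(\cos\eta-\cos(j\pi/\ell))/\sin\eta$ for $0<j<\ell$. They
are positive because $\eta<\pi/\ell$. For fixed $g_0$ and $g_\ell$, the minimum is attained at
\[
g_j=\frac{g_0\sin((\ell-j)\eta)+g_\ell\sin(j\eta)}{\sin(\ell\eta)},
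\]
and it equals
\[
\frac{\cos(\ell\eta)\,(|g_0|^2+|g_\ell|^2)-2\Re(\bar g_0g_\ell)}{\sin(\ell\eta)}=F_\rho(z_0,z_\ell).
\]
The last claim follows from the identity $F_{-\rho}(z,z')=-F_\rho(\bar z,\bar z')$.
\end{proof}

\section{A family of alternating knots}\label{s:family}

Fix four types of chains, with values $\rho_1,\rho_2,\rho_3,\rho_4$. They will be chosen in
Section~\ref{s:sig}. For odd $k\geq3$, let $\widehat\Gamma\subset A$ consist of the zigzag, with all
weights equal to $1$, together with the following chains for each $j\in\Z/k$:
\begin{itemize}
\item a chain of the first type from $y_j$ to $y_{j+1}$, running alongside $\partial D_y$;
\item a chain of the second type from $x_j$ to $x_{j+1}$, running alongside $\partial D_x$;
\item a chain of the third type running alongside $b_j$, with the same ends;
\item a chain of the fourth type running alongside $c_j$, with the same ends.
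\end{itemize}
Thus $\widehat\Gamma$ is an antiprism whose edges have been replaced by series-parallel networks. Let
$\Gamma$ be obtained from $\widehat\Gamma$ by deleting the chain alongside $b_0$. The construction of
Section~\ref{s:fold} gives a graph $\widehat G$ from $\widehat\Gamma$, and graphs $G$ and $G_0$ from
$\Gamma$. We set
\[
J_k=L(G_0).
\]

\begin{lem}\label{l:knot}
The link $J_k$ is a prime alternating knot, and $\Sigma(J_k)$ bounds a smooth $\Z/2$-homology ball built
from handles of index at most two.
\end{lem}

\begin{proof}
We first show that $\det(Q+B)$ is odd. The form $B$ does not involve the interior vertices of the
chains. For a chain of type $(n,\ell)$, the block of $Q$ on the interior vertices has the odd
determinant $\ell n^{\ell-1}$. Eliminating these vertices, over the ring of rationals with odd
denominator, replaces the chain by a single edge of weight $n/\ell\equiv1\pmod2$.

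After this, the total weight along each $c_j$, and along each $b_j$ with $j\neq0$, is even. The edge
$b_0$ contributes nothing, since our functions vanish at both of its ends. Modulo $2$, the matrix of
$Q+B$ is therefore block triangular with respect to the $x$-vertices and the $y$-vertices. Each diagonal
block is the reduced Laplacian of a cycle of length $k$, which has determinant $k$. As $k$ is odd, so is
$\det(Q+B)$. By Proposition~\ref{p:fold}, $J_k$ is an alternating knot and its cover bounds a ball as
claimed.

It remains to prove that $J_k$ is prime. By Menasco's theorem \cite{Me}, it suffices to check that a Tait
graph of the alternating diagram $D$, from the proof of Proposition~\ref{p:fold}, has no loop and no cut
vertex. Replacing an edge by a series-parallel network preserves this property, and the dual of such a
network is again one. So we may treat each of our networks as a single edge.

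The Tait graph of $D$ then consists of the lower layer with $b_0$ contracted, which has no loop or cut
vertex, together with the dual of the upper layer. Call $S_j$ the face $y'_jx'_jy'_{j+1}$, call $T_j$ the
face $x'_{j-1}y'_jx'_j$, and call $O$ the face containing $D_x\times\{1\}$. When $C$ is erased, the face
$y'_jx_jy'_{j+1}$ merges with the region of $x_j$. Hence the dual edges are
\[
x_jS_j,\qquad S_jT_{j+1},\qquad T_jO,\qquad\text{and}\qquad T_jS_j\ \ (j\neq0).
\]
We can add them to the lower layer by attaching the path $x_0S_0T_1S_1\cdots T_{k-1}S_{k-1}x_{k-1}$,
then the path $S_{k-1}T_0OT_1$, and then single edges. At each step we attach a path along two different
vertices that are already present. This creates no loop and no cut vertex.
\end{proof}

\section{The signatures of the family}\label{s:sig}

\subsection{Reduction to $4\times4$ matrices}

On the sphere $S$, the graph $\widehat G$ consists of seven concentric parts. In order, they are the
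$y$-cycle, the lower zigzag, the $x$-cycle, the collar, the $y'$-cycle, the upper zigzag and the
$x'$-cycle. Here the two zigzags are taken together with the chains alongside them.

Expand all edges into bundles. An arc crossing the lower zigzag meets an even number of edges: a bundle
in a chain and one more edge. An arc crossing any of the other six parts meets an odd number. For the
upper zigzag, this is because the upper copies of $b_j$ and $c_j$ have weights $0$ and $-2$. So the
faces can be coloured black and white. The total flow along the lower zigzag is zero, while the other six
parts carry flows in alternating directions. We choose the colours so that the flow along the $y$-cycle
is in the direction of increasing $j$.

Now eliminate the interior vertices of all chains from $H_{\widehat G}$, using Lemma~\ref{l:chain}. The
positive definite parts coming from the lower layer and the negative definite parts coming from the
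upper layer have the same total rank, so the signature does not change. Put
\[
\alpha=\rho_1,\qquad\delta=\rho_2,\qquad\mu=\rho_3+t,\qquad\nu=\rho_4+t .
\]
We are left with a form $H_k$ in the $4k$ variables attached to $y_j,x_j,y'_j,x'_j$. It is the sum, over
the pairs $uv$ in the following table, of the terms
$\rho\,|f(u)-f(v)|^2+2\phi\Im\bigl(\overline{f(u)}f(v)\bigr)$.
\[
\begin{array}{l|c|c|c}
 & uv & \rho & \phi\\ \hline
y\text{-cycle} & y_jy_{j+1} & \alpha & 1\\
\text{lower zigzag} & y_jx_j,\ \ x_jy_{j+1} & \mu,\ \ \nu & 0\\
x\text{-cycle} & x_jx_{j+1} & \delta & -1\\
\text{collar} & y'_jx_j,\ \ x_jy'_{j+1} & -t,\ \ t & 1\\
y'\text{-cycle} & y'_jy'_{j+1} & -\alpha & -1\\
\text{upper zigzag} & y'_jx'_j,\ \ x'_jy'_{j+1} & t-\mu,\ \ -t-\nu & 1\\
x'\text{-cycle} & x'_jx'_{j+1} & -\delta & -1
\end{array}
\]
Observe that the two copies of the $y$-cycle carry opposite flows, whereas the two copies of the
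$x$-cycle carry equal flows. It is this feature that the folding does not see.

\begin{lem}\label{l:defect}
We have $|\sigma_\omega(J_k)|\geq\sign H_k-3$.
\end{lem}

\begin{proof}
The graph $G_0$ is obtained from $\widehat G$ by deleting the two chains alongside the copies of $b_0$,
and contracting the path $y_0,x_0,y'_0,x'_0$. The faces that survive keep their colours, so the edges
that survive keep their flows. Eliminate the interior vertices of the chains from $H_{G_0}$. As before,
this does not change the signature. The result is the restriction of $H_k$ to the subspace
$f(y_0)=f(x_0)=f(y'_0)=f(x'_0)$, because the terms of $H_k$ along the contracted path vanish there.
Restriction to a subspace of codimension three changes a signature by at most three. Now apply
Lemma~\ref{l:H}.
\end{proof}

The form $H_k$ is invariant under $j\mapsto j+1$, so the eigenspaces of this rotation are mutually
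orthogonal. They consist of the functions
\[
f(y_j)=e^{2ij\psi}z_1,\quad f(x_j)=e^{(2j+1)i\psi}z_2,\quad
f(y'_j)=e^{2ij\psi}z_3,\quad f(x'_j)=e^{(2j+1)i\psi}z_4,
\]
for $\psi=\pi m/k$ and $m=0,\dots,k-1$. Write $s=\sin\psi$ and $c=\cos\psi$. For each $j$, the
contributions to $H_k(f)$ are as follows.
\begin{itemize}
\item A cycle with coefficient $\rho$, flow $\phi$ and amplitude $z$ contributes $4s(\rho s+\phi c)|z|^2$.
\item A zigzag with coefficients $\rho_b,\rho_c$ and flow $\phi$, having amplitude $z$ at its
$x$-vertices and $z'$ at its $y$-vertices, contributes
\[
(\rho_b+\rho_c)\bigl(|z|^2+|z'|^2\bigr)
+2\Re\Bigl(\bigl(2\phi s-(\rho_b+\rho_c)c-i(\rho_c-\rho_b)s\bigr)\bar zz'\Bigr).
\]
This formula also covers the collar.
\end{itemize}
Therefore, with $\lambda=(\alpha,\delta,\mu,\nu)$,
\begin{equation}\label{e:sum}
\sign H_k=\sum_{m=0}^{k-1}\sign M_\lambda(\pi m/k),
\end{equation}
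where $M=M_\lambda(\psi)$ is the tridiagonal hermitian $4\times4$ matrix with entries
\begin{align*}
M_{11}&=4s(\alpha s+c)+\mu+\nu, & M_{21}&=-(\mu+\nu)c-i(\nu-\mu)s,\\
M_{22}&=4s(\delta s-c)+\mu+\nu, & M_{23}&=2s(1-it),\\
M_{33}&=-4s(\alpha s+c)-\mu-\nu, & M_{43}&=2s+(\mu+\nu)c+i(\nu-\mu+2t)s,\\
M_{44}&=-4s(\delta s+c)-\mu-\nu .
\end{align*}

\subsection{Choice of the parameters}

We regard $M_\lambda(\psi)$ as defined for all $\lambda\in\R^4$ and all $\psi\in[0,\pi]$.

\begin{lem}\label{l:positive}
There is $\lambda_0\in\R^4$ such that, for $0<\psi<\pi$,
\[
\sign M_{\lambda_0}(\psi)=
\begin{cases}0&\text{if }\det M_{\lambda_0}(\psi)>0,\\
2&\text{if }\det M_{\lambda_0}(\psi)<0,\end{cases}
\]
and such that the second case occurs.
\end{lem}

\begin{proof}
Define positive constants
\[
p=\frac1t,\qquad\tau=\frac{1+t^2}4,\qquad\kappa=p^2+1+\tau,\qquad\beta=\frac12+\tau,\qquad
r=\sqrt{\tau\kappa}.
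\]
Since $pt=1$, we have $r^2=\beta^2+p^2/4$, and so $r>\beta>1/2$. Take
\[
\mu=-2p,\qquad\nu=2p,\qquad\alpha=\sqrt{4r^2-1},
\]
and leave $\delta$ free for the moment. Put $a=\alpha s+c$. For $0<\psi<\pi$ we have $s>0$, and the
matrix $E=M/(4s)$ has diagonal entries
\[
a,\qquad\delta s-c,\qquad-a,\qquad-(\delta s+c).
\]
Its off-diagonal entries satisfy
\[
|E_{21}|^2=p^2,\qquad|E_{23}|^2=\tau,\qquad|E_{43}|^2=\tfrac14+\bigl(p+\tfrac t2\bigr)^2=\kappa .
\]
Let $u=ac$, and let $Z=a(\delta s+c)-\kappa$ be the determinant of the lower right $2\times2$ block of
$E$. The upper left block has determinant $a(\delta s-c)-p^2=Z+1+\tau-2u$. Hence
\begin{equation}\label{e:det}
\det E=(Z+1+\tau-2u)Z+\tau(Z+\kappa)=Z^2+2(\beta-u)Z+r^2 .
\end{equation}
Moreover,
\[
u=\tfrac12+\tfrac12(\alpha\sin2\psi+\cos2\psi)
\]
takes its values in $[\frac12-r,\frac12+r]$. It attains the value $\frac12-r<0$ at some
$\psi_0\in(0,\pi)$.

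Suppose that $\det E>0$. Then $\sign E$ is $0$ or $\pm4$. As $E_{33}=-E_{11}$, the matrix is not definite,
so its signature is $0$.

Suppose that $\det E<0$. By \eqref{e:det}, $|\beta-u|>r$. Since $\beta-u\geq\beta-\frac12-r>-r$, this
means that $\beta-u>r$. It follows from \eqref{e:det} that $Z<0$, and also $u<\beta-r<0$. If $c\geq0$ we
would have $a>0$ and $u\geq0$. So $c<0$, and then $u<0$ gives $a>0$. The principal submatrix of $E$ on
the indices $1,3,4$ is the direct sum of $(a)$ and a block of determinant $Z<0$, so it has two positive
eigenvalues. Hence $E$ has at most two negative eigenvalues. Their number is odd, so there is exactly
one, and $\sign E=2$.

Finally, at $\psi_0$ we have $u\neq0$ and hence $as\neq0$. We can therefore choose $\delta$ so that
$Z=-r$ at $\psi_0$. There $\beta-u=\beta-\frac12+r>r$, and \eqref{e:det} gives
$\det E=2r\bigl(r-(\beta-u)\bigr)<0$.
\end{proof}

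\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $\lambda\in\R^4$ put
\[
I(\lambda)=\frac1\pi\int_0^\pi\sign M_\lambda(\psi)\,d\psi .
\]
Take $\lambda_0$ from Lemma~\ref{l:positive}. For all $\lambda$ near $\lambda_0$, the function
$\det M_\lambda(\psi)$ is a trigonometric polynomial in $\psi$ that is not identically zero. So it has
finitely many zeros in $[0,\pi]$, and $\sign M_\lambda(\psi)$ is constant between consecutive zeros. In
particular, Lemma~\ref{l:positive} gives $I(\lambda_0)>0$.

If $\det M_{\lambda_0}(\psi)\neq0$, then $\sign M_\lambda(\psi)=\sign M_{\lambda_0}(\psi)$ for $\lambda$
close enough to $\lambda_0$. By dominated convergence, $I$ is continuous at $\lambda_0$. The values of
chains are dense in $\R$ by Lemma~\ref{l:chain}. We may therefore choose the four types of chains in
Section~\ref{s:family} so that $\lambda=(\rho_1,\rho_2,\rho_3+t,\rho_4+t)$ satisfies $I(\lambda)>0$ and
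$\det M_\lambda\not\equiv0$.

With this choice fixed, \eqref{e:sum} exhibits $\frac1k\sign H_k$ as a Riemann sum for a bounded,
piecewise constant function. It converges to $I(\lambda)>0$ as $k\to\infty$. By Lemma~\ref{l:defect},
$|\sigma_\omega(J_k)|\geq N$ for all sufficiently large odd $k$. By Lemma~\ref{l:knot}, each $J_k$ is a
prime alternating knot whose double branched cover bounds a smooth $\Z/2$-homology ball built from
handles of index at most two.
\end{proof}

\end{document}
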